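\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\muA}{\mu^{\overline{A}}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\pt}{\widetilde{p}}
\newcommand{\SM}{\mathbb{S}_{+}^{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}
\title{Weak Consensus in Gossip Kalman Filtering:\\ A Short Proof by Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives an elementary proof of the weak consensus theorem of Kar and
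Moura for the gossip interactive Kalman filter (GIKF). Under their
connectivity, stabilizability, and weak detectability assumptions:
1)~the error covariance at a uniformly chosen sensor has a limit law that does
not depend on the initial covariance; and
2)~the error covariance at each sensor is stochastically bounded.
The proof reads the gossip sequence backward. The covariance then becomes the
value of a linear-quadratic control problem, with the initial covariance as
terminal penalty. Weak detectability bounds this value, and stabilizability
makes the terminal penalty vanish. The system matrix and the process noise
covariance may both be singular. The same argument gives a limit law at each
fixed sensor and along each traveling filter state.
\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}

This paper gives a short proof of the main results of Kar and Moura~\cite{KM}
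on the gossip interactive Kalman filter (GIKF). In the GIKF, randomly matched
sensors trade their filter states, and each sensor then performs one Kalman
step with its own measurement. It may be that no single sensor can track the
signal. Kar and Moura show that the errors nevertheless stay stochastically
bounded, and that the error covariance at a uniformly chosen sensor has a limit
law. They call the second property \emph{weak consensus}.

Their proof builds on~\cite{KSM}, and its method is used again in~\cite{LKMPC}.
It constructs a strongly sublinear random dynamical system and applies
Chueshov's limit set dichotomy~\cite{Chueshov}. A hitting time estimate excludes
the divergent alternative, and comparison processes handle nonstationary
switching. The proof takes the process noise covariance to be positive
definite, although the stated hypothesis is stabilizability. A second approach
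to random Riccati equations is Bougerol's contraction method~\cite{B93}, which
Censi~\cite{Censi} applied to intermittent observations. It uses a Riemannian
metric on positive definite matrices, invertible dynamics, and controllability.
Stabilizability and detectability for ergodic coefficients are studied
in~\cite{B95}. For deterministic sensor schedules with bounded covariance and
nondegenerate noise, forgetting of the initial covariance is proved
in~\cite{Zhao}.

Our proof has two steps. First, Riccati maps composed in backward order
converge, to a limit independent of the starting matrix, as soon as the
switching sequence contains one particular finite block. This is a
deterministic fact about a quadratic minimization problem. Second, reversing
the i.i.d.\ gossip sequence identifies the law of each sensor's covariance with
the law of such a backward composition. Convergence comes first, so stochastic
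boundedness needs no argument of its own.

The ingredients are classical. Backward iteration is Letac's
principle~\cite{Letac,DF}, and it appears in~\cite{KM} in the form of pull-back
orbits. Tracing swaps back in time is the usual duality for stirring
processes~\cite{Liggett}. The control formulation is Kalman's
duality~\cite{Kalman}, long used to study Riccati convergence~\cite{CM,HH}.
Rewriting the dynamics as a stable system driven by the penalized quantities is
a standard use of detectability; see~\cite{AM} for time-varying systems
and~\cite{GMTT} for a nonlinear counterpart. Stage costs are bounded by
increments of a monotone value function in, for example,
\cite[Lemma~6]{RQM}. The control in Step~1 of Proposition~\ref{prop:back} is
dual to the suboptimal estimator of~\cite{KM}. What we contribute is the
combination, which is self-contained and needs only stabilizability.

Section~\ref{sec:gikf} recalls the model, and Section~\ref{sec:main} states the
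results. Sections~\ref{sec:control} and~\ref{sec:asym} treat the backward
compositions. Section~\ref{sec:proofs} proves the theorems, and
Section~\ref{sec:concl} concludes.

\subsection{Notation and Preliminaries}

We write $\SM$ for the positive semidefinite $M\times M$ matrices, $\preceq$
for their order, and $X\gg0$ for positive definiteness. The Euclidean norm is
$|\cdot|$, the induced norm is $\|\cdot\|$, and $\II$ denotes an indicator.
Equality in law is $\eqd$ and weak convergence is $\Longrightarrow$. We use two
textbook facts.
\begin{itemize}
\item[\textbf{F.1}] If $X_t\Longrightarrow\mu$ in $\SM$, then $\{X_t\}$ is
tight and $\limsup_t\PP(X_t\in\Gamma)\le\mu(\Gamma)$ for each closed set
$\Gamma$~\cite{Bill}.
\item[\textbf{F.2}] The powers of a symmetric, irreducible, aperiodic
stochastic $N\times N$ matrix converge entrywise to $1/N$.
\end{itemize}

\section{Gossip Interactive Kalman Filter (GIKF)}
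\label{sec:gikf}
\subsection{Problem setup}

\textbf{Signal/Observation Model.} The signal $\mathbf{x}_t\in\mathbb{R}^M$ and
the measurement of sensor $n\in V=\{1,\dots,N\}$ satisfy
\[
\mathbf{x}_{t+1}=\cF\mathbf{x}_t+\mathbf{w}_t,\qquad
\mathbf{y}^n_t=\cC_n\mathbf{x}_t+\mathbf{v}^n_t .
\]
The initial state and the white noises are independent, centered, and Gaussian,
with covariances $\Ph_0\succeq0$, $\cQ\succeq0$, and $\cR_n\gg0$.

\textbf{Communication Model.} The links active in slot $t\ge1$ form a matching,
described by a symmetric permutation matrix $A(t)$. These matrices are i.i.d.\
and independent of the signal and the measurements, and $A(0)=I$. Let
$\sigma_t(n)$ be the partner of $n$ in slot $t$, possibly $n$ itself. Each
$\sigma_t$ is an involution of $V$. The mean $\Ab=\EE[A(1)]$ is symmetric and
stochastic, and $\PP(\sigma_t(n)=l)=\Ab_{nl}$ for $t\ge1$. A \emph{walk} is a
finite sequence in $V$ whose successive pairs have positive entries in $\Ab$.

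The assumptions are those of~\cite{KM}.

\textbf{Assumption C.1.} $\Ab$ is irreducible and aperiodic.

\textbf{Assumption S.1.} $(\cF,\cQ^{1/2})$ is stabilizable.

\textbf{Assumption D.1.} Some walk $(n_1,\dots,n_\ell)$ through all the nodes
has an invertible Gramian
\[
G=\sum_{i=1}^{\ell}(\cF^{i-1})^T\cC_{n_i}^T\cC_{n_i}\cF^{i-1}.
\]

\textbf{Algorithm GIKF.} In slot $t$, sensor $n$ takes over the estimate and
covariance held by $\sigma_t(n)$ and updates them with $\mathbf{y}^n_t$. Its
prediction error covariance therefore obeys
\begin{equation}\label{eq:gikf}
\Ph_n(t+1)=f_n\big(\Ph_{\sigma_t(n)}(t)\big),\qquad \Ph_n(0)=\Ph_0,
\end{equation}
where
\[
f_n(X)=\cF X\cF^T+\cQ-\cF X\cC_n^T(\cC_nX\cC_n^T+\cR_n)^{-1}\cC_nX\cF^T .
\]

\subsection{An Interacting Particle Representation}

As in~\cite{KM}, we also follow a filter state as it is passed around. Let
$\pi_t=\sigma_t\cdots\sigma_1$, with $\pi_0$ the identity. The particle that
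starts at $n$ has position $p_n(t)=\pi_t(n)$. Since
$p_n(t)=\sigma_t(p_n(t-1))$, the path $p_n$ is a Markov chain with transition
matrix $\Ab$. The particle carries the covariance defined by $P_n(0)=\Ph_0$ and
$P_n(t+1)=f_{p_n(t)}(P_n(t))$. By~\eqref{eq:gikf},
$\sigma_t(p_n(t))=p_n(t-1)$, and induction,
\begin{equation}\label{eq:particle}
P_n(t+1)=\Ph_{\pi_t(n)}(t+1).
\end{equation}

\section{Main Results}
\label{sec:main}

Both theorems assume \textbf{C.1}, \textbf{S.1}, and \textbf{D.1}. The first
concerns stationary switching.

\begin{theorem}\label{thm:one}
There is a unique probability measure $\muA$ on $\SM$ with the following
property. Let $\pt$ be a Markov chain with transition matrix $\Ab$ and uniform
initial law. Let $\Pt(0)\in\SM$ have any law and be independent of $\pt$, and
set $\Pt(t+1)=f_{\pt(t)}(\Pt(t))$. Then $\Pt(t)\Longrightarrow\muA$. The measure
$\muA$ depends on the communication protocol only through $\Ab$.
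\end{theorem}

The second concerns the network.

\begin{theorem}\label{thm:two}
\mbox{}
\begin{itemize}
\item[{[i]}] If $q$ is uniform on $V$ and independent of $\{A(t)\}$, then
$\Ph_q(t)\Longrightarrow\muA$.
\item[{[ii]}] For each $n$, both $P_n(t)$ and $\Ph_{\pi_t(n)}(t)$ converge
weakly to $\muA$. In particular, for each closed $\Gamma\subset\SM$,
\begin{equation}\label{eq:dom}
\limsup_{t\to\infty}\PP\big(P_n(t)\in\Gamma\big)\le\muA(\Gamma),
\end{equation}
and likewise for $\Ph_{\pi_t(n)}(t)$.
\item[{[iii]}] For each $n$, $\Ph_n(t)$ converges weakly to a probability
measure $\mu_n$, and $\frac1N\sum_n\mu_n=\muA$. In particular, for each closed
$\Gamma\subset\SM$,
\begin{equation}\label{eq:sb}
\lim_{\alpha\to\infty}\sup_{t\ge0}\PP\big(\|\Ph_n(t)\|\ge\alpha\big)=0,
\qquad
\limsup_{t\to\infty}\PP\big(\Ph_n(t)\in\Gamma\big)\le N\muA(\Gamma).
\end{equation}
\end{itemize}
\end{theorem}

These statements contain the two theorems of~\cite[Section~III]{KM}. There,
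part~[iii] consists of~\eqref{eq:sb}, and part~[ii] consists of~\eqref{eq:dom}
for closed increasing sets, such as $\{\|X\|\ge\alpha\}$ and
$\{X\succeq\alpha I\}$. That paper leaves open whether a particle can do
strictly better in the limit than a random sensor. By part~[ii], it cannot.

\section{The backward sequence $\{\Phi_t^\xi\}$: control formulation}
\label{sec:control}

Fix a deterministic sequence $\xi=(\xi_0,\xi_1,\dots)$ in $V$, and set
\[
\Phi^\xi_t=f_{\xi_0}\circ f_{\xi_1}\circ\cdots\circ f_{\xi_{t-1}},
\]
with $\Phi^\xi_0$ the identity. Each new map is inserted on the inside. Given
$z_0\in\mathbb{R}^M$ and controls $u_0,u_1,\dots$, define states and stage
costs by
\begin{equation}\label{eq:dual}
z_{k+1}=\cF^Tz_k+\cC_{\xi_k}^Tu_k,\qquad
c_k=z_k^T\cQ z_k+u_k^T\cR_{\xi_k}u_k\ge0 .
\end{equation}

\begin{lemma}\label{lem:lq}
For $X\in\SM$ and $t\ge0$,
\begin{equation}\label{eq:lq}
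z_0^T\Phi^\xi_t(X)z_0=\min_{u_0,\dots,u_{t-1}}
\Big\{\sum_{k<t}c_k+z_t^TXz_t\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The case $t=0$ is trivial. With $n=\xi_t$,
\[
c_t+z_{t+1}^TXz_{t+1}
=z_t^T(\cF X\cF^T+\cQ)z_t+2u_t^T\cC_nX\cF^Tz_t
+u_t^T(\cC_nX\cC_n^T+\cR_n)u_t .
\]
Completing the square shows that the minimum over $u_t$ is $z_t^Tf_n(X)z_t$. In
particular $f_n(X)\in\SM$. Since $\Phi^\xi_{t+1}(X)=\Phi^\xi_t(f_n(X))$,
induction gives~\eqref{eq:lq}.
\end{proof}

\section{Asymptotics of $\{\Phi_t^\xi\}$}
\label{sec:asym}

Call $\xi$ \emph{good} if it contains the walk of \textbf{D.1} in reverse. That
is, for some $s\ge0$ we have $\xi_{s+\ell-i}=n_i$ for $i=1,\dots,\ell$.

\begin{proposition}\label{prop:back}
Assume \textbf{S.1} and \textbf{D.1}. For each good $\xi$ there is
$Y(\xi)\in\SM$ such that $\Phi^\xi_t(X)\to Y(\xi)$ for every $X\in\SM$.
\end{proposition}

\begin{proof}
Fix $z_0$ and put $J_t=z_0^T\Phi^\xi_t(0)z_0$. By Lemma~\ref{lem:lq}, $J_t$ is
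the least possible cost of the first $t$ stages, so it is nondecreasing in $t$.

\emph{Step 1: $J_t$ is bounded.} Take $u_k=0$ for $k<s$ and for $k\ge s+\ell$,
and
\[
u_{s+\ell-i}=-\cC_{n_i}\cF^{i-1}G^{-1}(\cF^T)^{\ell}z_s,\qquad i=1,\dots,\ell .
\]
By~\eqref{eq:dual} and the definition of $G$,
\[
z_{s+\ell}=(\cF^T)^{\ell}z_s
+\sum_{i=1}^{\ell}(\cF^T)^{i-1}\cC_{n_i}^Tu_{s+\ell-i}=0 .
\]
This control incurs no cost from time $s+\ell$ on. Hence $J_t$ increases to a
finite limit $J_\infty$.

\emph{Step 2: the terminal penalty vanishes.} Fix $t$, and now use a control
that attains $J_t$. For $k<t$, its first $k$ stages cost at least $J_k$, so
\begin{equation}\label{eq:tail}
c_k\le J_t-J_k\le J_\infty-J_k .
\end{equation}
By \textbf{S.1}, there is a matrix $K$ such that $S=\cF^T-K\cQ^{1/2}$ has
spectral radius less than one. Write~\eqref{eq:dual} as
\[
z_{k+1}=Sz_k+\big(K\cQ^{1/2}z_k+\cC_{\xi_k}^Tu_k\big).
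\]
The term in parentheses has norm at most $\beta\sqrt{c_k}$, where
$\beta=\|K\|+\max_n\|\cC_n^T\cR_n^{-1/2}\|$. With~\eqref{eq:tail}, this gives
\[
|z_t|\le\varepsilon_t:=\|S^t\|\,|z_0|
+\beta\sum_{j=0}^{t-1}\|S^j\|\sqrt{J_\infty-J_{t-1-j}} .
\]
Since $\sum_j\|S^j\|<\infty$ and $J_k\uparrow J_\infty$, dominated convergence
gives $\varepsilon_t\to0$. Using the same control in~\eqref{eq:lq} yields the
upper bound in
\begin{equation}\label{eq:sandwich}
J_t\le z_0^T\Phi^\xi_t(X)z_0\le J_t+\|X\|\,\varepsilon_t^2 ,
\end{equation}
and the lower bound holds because $X\succeq0$. Thus, for each $z_0$, the
quadratic form $z_0^T\Phi^\xi_t(X)z_0$ has a finite limit that does not depend
on $X$. The matrices converge by polarization.
\end{proof}

\begin{remark}
When $\cQ\gg0$, as in the proof in~\cite{KM}, Step~2 can be shortened further.
By~\eqref{eq:lq}, $\Phi^\xi_t$ is monotone and concave. Also
$\Phi^\xi_t(\cQ)=\Phi^\xi_{t+1}(0)$, because $f_n(0)=\cQ$. So if
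$X\preceq\lambda\cQ$ with $\lambda\ge1$, then
\[
0\preceq\Phi^\xi_t(X)-\Phi^\xi_t(0)
\preceq\lambda\big(\Phi^\xi_{t+1}(0)-\Phi^\xi_t(0)\big),
\]
and the right side tends to zero by Step~1.
\end{remark}

\section{Proofs of main results}
\label{sec:proofs}

The path of a Markov chain with transition matrix $\Ab$ is almost surely good.
Indeed, $(n_\ell,\dots,n_1)$ is a walk because $\Ab$ is symmetric. By
irreducibility there are $L$ and $\delta>0$ such that, from any state, the chain
traces this walk within $L$ steps with probability at least $\delta$. It
therefore avoids the walk for $kL$ steps with probability at most
$(1-\delta)^k$.

Hence $Y(p_n)=\lim_t\Phi^{p_n}_t(0)$ is a well defined random matrix. Let
$\mu_n$ be its law, and define
\[
\muA=\frac1N\sum_{n=1}^N\mu_n .
\]
These measures depend neither on $\Ph_0$ nor on any feature of the protocol
other than $\Ab$.

\subsection{Proof of Theorem~\ref{thm:one}}

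\begin{proof}
The vector $(\pt(0),\dots,\pt(t-1))$ takes the value $(i_0,\dots,i_{t-1})$ with
probability $N^{-1}\prod_{k=1}^{t-1}\Ab_{i_{k-1}i_k}$. As $\Ab$ is symmetric,
reversing the vector preserves its law. Since $\Pt(0)$ is independent of $\pt$,
\[
\Pt(t)=f_{\pt(t-1)}\circ\cdots\circ f_{\pt(0)}\big(\Pt(0)\big)
\eqd\Phi^{\pt}_t\big(\Pt(0)\big).
\]
By Proposition~\ref{prop:back}, the right side converges almost surely to
$Y(\pt)$. Conditioning on $\pt(0)$ shows that $Y(\pt)$ has law $\muA$.
Uniqueness holds because weak limits are unique.
\end{proof}

\begin{remark}
The measure $\muA$ is invariant in the sense of~\cite{KM}. Extend $\pt$ to a
stationary chain indexed by all integers, and put
$U(t)=Y(\pt(t-1),\pt(t-2),\dots)$. Then $U(t)$ has law $\muA$, and
$U(t+1)=f_{\pt(t)}(U(t))$ almost surely, by continuity of the maps $f_n$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:two}}

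\begin{proof}
Unrolling~\eqref{eq:gikf} gives
\[
\Ph_j(t+1)=f_j\circ f_{\sigma_t(j)}\circ f_{\sigma_{t-1}\sigma_t(j)}
\circ\cdots\circ f_{\sigma_1\cdots\sigma_t(j)}(\Ph_0).
\]
Replace $(\sigma_1,\dots,\sigma_t)$ by $(\sigma_t,\dots,\sigma_1)$, which has the
same law. The indices above become $p_j(0),\dots,p_j(t)$. Because each
$\sigma_k$ is an involution, $\pi_t$ becomes $\pi_t^{-1}$. Writing
$B_j(t)=\Phi^{p_j}_{t+1}(\Ph_0)$, we obtain
\begin{equation}\label{eq:rev}
\big(\Ph_1(t+1),\dots,\Ph_N(t+1),\pi_t\big)
\eqd\big(B_1(t),\dots,B_N(t),\pi_t^{-1}\big).
\end{equation}
By Proposition~\ref{prop:back}, $B_j(t)\to Y(p_j)$ almost surely.

\emph{Parts [i] and [iii].} It follows that $\Ph_j(t)\Longrightarrow\mu_j$ for
each $j$. Averaging over $j$ gives~[i]. Fact~\textbf{F.1} and the inequality
$\mu_n\le N\muA$ give~\eqref{eq:sb}.

\emph{Part [ii].} Let $g$ be bounded and continuous on $\SM$, and fix $n$.
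By~\eqref{eq:rev},
\[
a_{jl}(t):=\EE\big[g(\Ph_j(t+1))\,\II_{\{\pi_t(n)=l\}}\big]
=\EE\big[g(B_j(t))\,\II_{\{p_l(t)=n\}}\big].
\]
Let $m<t$. The matrix $B_j(m)$ is a function of $\sigma_1,\dots,\sigma_m$. Given
these, the event $\{p_l(t)=n\}$ has probability $(\Ab^{\,t-m})_{p_l(m),n}$,
which tends to $1/N$ by \textbf{F.2}. Replacing $B_j(t)$ by $B_j(m)$ and using
bounded convergence, we get
\[
\limsup_{t\to\infty}\Big|a_{jl}(t)-\frac1N\EE\big[g(B_j(m))\big]\Big|
\le\EE\big|g(Y(p_j))-g(B_j(m))\big| .
\]
Letting $m\to\infty$ shows that $a_{jl}(t)\to\frac1N\int g\,d\mu_j$.

By~\eqref{eq:particle}, and because $\sigma_{t+1}$ is independent of
$\sigma_1,\dots,\sigma_t$,
\[
\EE\big[g(P_n(t+1))\big]=\sum_j a_{jj}(t),\qquad
\EE\big[g(\Ph_{\pi_{t+1}(n)}(t+1))\big]=\sum_{j,l}\Ab_{lj}\,a_{jl}(t).
\]
The columns of $\Ab$ sum to one, so both expressions tend to $\int g\,d\muA$.
This proves the two weak limits, and~\eqref{eq:dom} follows from \textbf{F.1}.
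\end{proof}

\section{Concluding remarks}
\label{sec:concl}

Each hypothesis has one role in the proof. Weak detectability supplies a
control of finite cost, and stabilizability turns small stage costs into a
small terminal state. Irreducibility makes the detecting walk occur.
Aperiodicity is needed only for a particle to forget where it started, in
Theorem~\ref{thm:two}[ii].

Identity~\eqref{eq:rev} also shows that the whole vector
$(\Ph_1(t),\dots,\Ph_N(t))$ converges weakly, to $(Y(p_1),\dots,Y(p_N))$. Its
marginal limits need not agree, so the random choice of sensor in
Theorem~\ref{thm:two}[i] cannot be dropped. For example, take $M=1$, $N=2$,
$\cF=\cQ=\cR_n=1$, $\cC_1=0$, $\cC_2=1$, and $\Ab_{nl}=1/2$. Then $f_1(X)=1+X$
and $f_2(X)=1+X/(1+X)$, so $\Ph_2(t)\le2$ and $\Ph_1(t)\ge5/2$ for all $t\ge3$.

\end{document}
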